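\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ssp}{{\mathfrak{sp}}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Spin}{{\rm Spin}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The Fr\"olicher-Nijenhuis bracket and transitive groups]
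{The Fr\"olicher-Nijenhuis bracket and the geometry of structure groups transitive on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawai, L\^e and Schwachh\"ofer proved that the $4$-form of a $G_2$- or $\Spin(7)$-structure is parallel exactly when the associated tangent-valued form has vanishing Fr\"olicher-Nijenhuis square. We prove this for every $4$-form of constant type whose stabilizer is transitive on the sphere, in every dimension except $6$, where it is false. We extend the result to higher even degrees, with the sharp range of dimensions for $U(m)$, $SU(m)$ and $Sp(m)Sp(1)$. For the $8$-form of a $\Spin(9)$-structure, the bracket vanishes instead exactly when there is a compatible connection with skew-symmetric torsion. We also settle the question for all self-dual $4$-forms of constant type in dimension $8$.
\end{abstract}

\maketitle

\section{Introduction}

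Let $\Psi_0$ be a $k$-form on Euclidean $\R^n$. A $k$-form $\Psi$ on a Riemannian manifold $(M^n,g)$ is {\em of type $\Psi_0$} if near each point there is an orthonormal frame in which $\Psi$ has the coefficients of $\Psi_0$. Such a form amounts to a $G$-structure, where $G\subset O(n)$ is the stabilizer of $\Psi_0$. This structure is torsion-free at $p$ if $(\nabla\Psi)_p=0$ for the Levi-Civita connection $\nabla$. Raising an index turns $\Psi$ into the tangent-valued form
\[
\delta\Psi:=\sum_i(\imath_{e_i}\Psi)\otimes e_i\in\Om^{k-1}(M,TM),
\]
where $(e_i)$ is orthonormal. For even $k$ we consider its Fr\"olicher-Nijenhuis bracket \cite{FN} with itself, $[\delta\Psi,\delta\Psi]^{FN}\in\Om^{2k-2}(M,TM)$.

This bracket vanishes for every parallel form \cite[Proposition 2.2]{KLS2}, a fact on which the cohomology theories of \cite{KLS2} and the $L_\infty$-algebras of \cite{FLSV} are built. We study the converse. Call $\Psi_0$ {\em FN-rigid} if for every $(M,g,\Psi)$ of type $\Psi_0$ and every $p\in M$
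\[
[\delta\Psi,\delta\Psi]^{FN}_p=0\quad\Longleftrightarrow\quad(\nabla\Psi)_p=0 .
\]
Some restriction on the type is needed, since $\delta\Psi$ is unchanged when $g$ and $\Psi$ are multiplied by the same positive function. The K\"ahler form $\om$ is not FN-rigid for $n\geq4$, because its bracket is the Nijenhuis tensor. Kawai, L\^e and Schwachh\"ofer \cite[Theorems 1.1, 1.2]{KLS1} showed that the $4$-form $\ast\varphi$ of $G_2$ and the Cayley form of $\Spin(7)$ are FN-rigid. We know of no further case in the literature.

Both of these groups act transitively on the unit sphere. Our first result shows that this property alone suffices.

\begin{theorem}\label{thm:four}
Let $\Psi_0\neq0$ be a $4$-form on $\R^n$ whose stabilizer is transitive on $S^{n-1}$. Then $\Psi_0$ is FN-rigid if and only if $n\neq6$.
\end{theorem}

In particular, the K\"ahler condition (in complex dimension at least $4$), the hyperk\"ahler condition and the quaternion-K\"ahler condition are each equivalent to the vanishing of a single bracket; see Corollary \ref{cor:hol}. By comparison, closedness of the quaternionic $4$-form implies parallelity in dimension at least $12$ \cite{Swann}, but not in dimension $8$ \cite{Salamon}. The bracket has no such exception.

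\begin{theorem}\label{thm:higher}
Let $\Psi_0\neq0$ be a form on $\R^n$ of even degree $k$, where $4\leq k<n$.
\begin{enumerate}
\item If $\Psi_0$ is invariant under $SU(n/2)$ or under $Sp(n/4)Sp(1)$, then it is FN-rigid if and only if $n\geq2k$.
\item If the stabilizer of $\Psi_0$ is transitive on $S^{n-1}$ and $n>4k$, then $\Psi_0$ is FN-rigid.
\end{enumerate}
\end{theorem}

One might expect transitivity and $n\geq2k$ to be enough in general. This is false, and the failure has a geometric meaning.

\begin{theorem}\label{thm:spin9}
Let $\Psi$ be the canonical $8$-form of a $\Spin(9)$-structure on $M^{16}$. Then the following are equivalent.
\begin{enumerate}
\item $[\delta\Psi,\delta\Psi]^{FN}=0$.
\item $\Psi$ is parallel for a metric connection with totally skew-symmetric torsion.
\end{enumerate}
There are closed manifolds on which these conditions hold and $\nabla\Psi$ vanishes nowhere.
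\end{theorem}

In dimension $8$ no symmetry assumption is needed. By triality, a self-dual $4$-form on $\R^8$ is the same as a trace-free symmetric $8\times8$ matrix (see e.g. \cite{KS}), so it has eight real eigenvalues.

\begin{theorem}\label{thm:eight}
A self-dual $4$-form on $\R^8$ is FN-rigid if and only if none of its eigenvalues has multiplicity exactly $4$.
\end{theorem}

The Cayley form has multiplicities $(7,1)$, so this reproves the $\Spin(7)$ theorem of \cite{KLS1}. The $G_2$ theorem is quoted for the case $n=7$ of Theorem \ref{thm:four}. One family with transitive stabilizer remains undecided here: the $Sp(m)$-invariant forms of even degree $k\geq6$ with $2k\leq n\leq4k$ which are not covered by Theorem \ref{thm:higher}(1).

Our starting point is the pointwise formula for the bracket in \cite{KLS1}. The main new tools are an identity for arbitrary self-dual forms (Proposition \ref{prop:main}) and a restriction to subspaces on which the form becomes self-dual. In the presence of a compatible connection with skew-symmetric torsion, brackets of special holonomy forms were computed by Howe, Papadopoulos and Stojevic \cite{HPS}, who also use self-duality to evaluate a related ``Nijenhuis form'' for $SU(m)$. The structures in Theorem \ref{thm:spin9}(2) were studied by Friedrich \cite{Fr2}.

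Section \ref{sec:pre} reduces the problem to linear algebra. Section \ref{sec:sd} treats self-dual forms and proves Theorems \ref{thm:spin9} and \ref{thm:eight}. Section \ref{sec:herm} deals with $U(m)$, $SU(m)$ and $Sp(m)Sp(1)$, and Section \ref{sec:hyper} with $Sp(m)$. In Section \ref{sec:hol} we deduce Theorems \ref{thm:four} and \ref{thm:higher} and apply them to special holonomy. The appendix lists the Casimir eigenvalues that we use.

\section{Preliminaries}\label{sec:pre}

\subsection{The Fr\"olicher-Nijenhuis bracket}

We identify $V=\R^n\cong T_pM$ with its dual and write $\Lambda^k=\Lambda^kV$. Repeated indices are summed. For an orthonormal basis $(e_i)$ put $\imath_i=\imath_{e_i}$, $\Psi_i=\imath_i\Psi$ and $\Psi_{ji}=\imath_j\imath_i\Psi$. A $2$-form $\sigma$ is identified with the skew endomorphism $x\mapsto\imath_x\sigma$. It acts on forms by $\sigma\cdot\Psi=\sigma_{ab}\,e_b\wedge\Psi_a$, which on $\Lambda^2=\so(V)$ is the commutator. From now on we write $\Psi$ also for $\Psi_0$, and $\g$ for the Lie algebra of its stabilizer.

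Choose a frame in which $\Psi$ is constant, and let $\xi=e_i\otimes\xi_i\in V\otimes\Lambda^2$ be the Levi-Civita connection form at $p$. On tensors with constant coefficients, $\nabla_i$ is the action of $\xi_i$. We use $\nabla$, $d$, $d^*$ in this algebraic sense, also for complex $\xi$. Every real $\xi$ occurs, as the form $\exp(x_i\xi_i)\Psi$ on flat $\R^n$ shows. Put
\[
A_i:=\nabla_i\Psi=\xi_i\cdot\Psi,\qquad D_i:=e_l\wedge\imath_iA_l=A_i-\imath_id\Psi .
\]
For even $k$, \cite[Proposition 2.2]{KLS1} states that $[\delta\Psi,\delta\Psi]^{FN}_p=2N_{e_j}\otimes e_j$, where
\begin{equation}\label{eq:N}
N_v=N_v(\Psi):=\Psi_i\wedge\imath_vA_i+(\imath_v\Psi_i)\wedge D_i .
\end{equation}
This is linear in $\xi$ and vanishes on $V\otimes\g$. So $\Psi$ is FN-rigid if and only if $N=0$ implies $\xi\in V\otimes\g$.

\begin{lemma}\label{lem:count}
If $n$ is even, $4\leq k<n<2k$ and $\Psi\neq0$, then $\Psi$ is not FN-rigid.
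\end{lemma}

\begin{proof}
We have $\dim(\Lambda^{2k-2}\otimes V)\leq n$. On the other hand $\dim(V\otimes\g^\perp)\geq2n$, because $\g\neq\so(n)$ and $\so(n)$ has no subalgebra of codimension one.
\end{proof}

\begin{lemma}\label{lem:res}
Let $V'\subset V$ be a subspace such that $(\imath_y\Psi)|_{V'}=0$ for all $y\perp V'$. Let $\Psi'=\Psi|_{V'}$, and let $\xi'\in V'\otimes\Lambda^2V'$ be the projection of $\xi$. For $v\in V'$, the form $N_v|_{V'}$ is the expression \eqref{eq:N} for $(\Psi',\xi')$. In particular, if $N=0$ and $\Psi'$ is FN-rigid, then $\xi'_x\cdot\Psi'=0$ for all $x\in V'$.
\end{lemma}

\begin{proof}
Use a basis adapted to $V'$. For $e_i\perp V'$, the forms $e_i$, $\Psi_i$ and $\imath_v\Psi_i$ vanish on $V'$. Hence only indices in $V'$ contribute to \eqref{eq:N} and to $\xi_i\cdot\Psi$.
\end{proof}

\subsection{Operators on $V\otimes\Lambda^2$}

Write $z\in V\otimes\Lambda^2$ as $z_{j;xy}$. For such $z$ and for $v\in V$ define
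\[
(\Ss z)_{j;xy}=z_{x;yj}+z_{y;jx},\qquad(\tr z)_y=z_{i;iy},\qquad\widehat v=e_j\otimes(e_j\wedge v).
\]
The operator $\Ss$ equals $2$ on $\Lambda^3$ and $-1$ on $(\Lambda^3)^\perp$, so $\Ss^2=\Ss+2$. The maps $\tr$ and $v\mapsto\widehat v$ are adjoint.

A symmetric operator $Q$ on $\Lambda^2$ acts on the second factor of $V\otimes\Lambda^2$. If $(\sigma^\alpha)$ is an orthonormal eigenbasis with eigenvalues $Q_\alpha$, we also have the symmetric operator
\[
\Cc_Q:=\sum_\alpha Q_\alpha\,\sigma^\alpha\otimes\sigma^\alpha\qquad\mbox{on }V\otimes\Lambda^2 .
\]
We write $\Cc_{\mathfrak h}$ if $Q$ is the projection onto $\mathfrak h\subset\Lambda^2$, and $\Cc$ if $Q$ is the identity. Using the basis $e_a\wedge e_b$ one finds
\begin{equation}\label{eq:C}
\Cc z=\Ss z+\widehat{\tr z},\qquad\tr\Ss z=-\tr z,\qquad\tr\Cc z=(n-2)\tr z .
\end{equation}
In particular the image of $2-\Cc$ is orthogonal to $\Lambda^3$. Since $\nabla_iQ=[\xi_i\cdot,Q]$, we have
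\begin{equation}\label{eq:div}
\dv Q:=e_j\otimes(\nabla_iQ)(e_j\wedge e_i)=\Cc_Q\xi-Q\Cc\xi .
\end{equation}
As a $4$-tensor, $Q=Q'+Q''$, where $Q'$ satisfies the first Bianchi identity and $Q''=\frac16\sum Q_\alpha\sigma^\alpha\wedge\sigma^\alpha$ is a $4$-form. Then $\dv Q'\perp\Lambda^3$ and $\dv Q''=d^*Q''\in\Lambda^3$. If $\om$ is the K\"ahler form of a complex structure $I$, the operator given by the $4$-form $\frac12\om^2$ is
\begin{equation}\label{eq:omega2}
\sigma\longmapsto\la\om,\sigma\ra\,\om-\sigma(I\cdot,I\cdot).
\end{equation}

\subsection{Groups transitive on spheres}\label{subs:groups}

By the classification of Montgomery, Samelson and Borel \cite[Chapter 7]{Besse}, a closed connected subgroup of $SO(n)$ which is transitive on $S^{n-1}$ contains, up to conjugation in $O(n)$, one of the groups below. Their invariant forms of even degree $0<k<n$ are known \cite[Chapter 10]{Besse}, \cite{Fujiki}, \cite{Fr1}.
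\begin{itemize}
\item $SO(n)$ has none.
\item $SU(m)$, $n=2m$, has the multiples of $\om^d$ and, in even degree $k=m$, the forms $t\om^{m/2}+\Re\Upsilon$ with $\Upsilon$ of type $(m,0)$.
\item $Sp(m)$, $n=4m$, has the polynomials in the K\"ahler forms $\om_1,\om_2,\om_3$ of $I_1,I_2,I_3=I_1I_2$. The $Sp(m)Sp(1)$-invariant ones are the multiples of the powers of $\Om=\frac12\sum\om_a^2$.
\item $G_2$ has the multiples of $\ast\varphi$, and $\Spin(9)$ the multiples of one self-dual $8$-form on $\R^{16}$.
\end{itemize}
Note that $\Spin(7)$ contains $Sp(2)$.

For $V=\H^m$, every $\sigma\in\ssp(m)^\perp$ is uniquely $\sum_cI_cs^c$ with $s^c$ {\em Hermitian}, i.e. symmetric and commuting with all $I_a$. This decomposition is compatible with restriction to quaternionic subspaces, and $\ssp(1)$ corresponds to scalar $s^c$. As usual $V^\C=E\otimes H$, and $K$ denotes the $Sp(m)$-module of highest weight $(2,1,0,\dots,0)$.

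\section{Self-dual forms}\label{sec:sd}

\subsection{The bracket of a self-dual form}

Let $n=2k$ with $k$ even, and let $\ast\Psi=\Psi$. Define a positive semidefinite operator $P$ on $\Lambda^2$, with kernel $\g$, and a symmetric operator $L$ on $V\otimes\Lambda^2$ by
\begin{equation}\label{eq:L}
\la P\sigma,\sigma'\ra=\tfrac12\la\sigma\cdot\Psi,\sigma'\cdot\Psi\ra,\qquad L:=\Cc_P-P\Cc-\Cc P+2P .
\end{equation}

\begin{proposition}\label{prop:main}
For every $\xi\in V\otimes\Lambda^2$ the following hold.
\begin{enumerate}
\item $\ast(e_x\wedge e_y\wedge N_{e_j})=-\frac12(\Ss L\xi)_{j;xy}$.
\item $\la L\xi,\xi\ra=2\big(|\nabla\Psi|^2-|d\Psi|^2\big)$.
\item $\tr L\xi=(4-n)\tr P\xi$, and the $\Lambda^3$-component of $L\xi$ is $d^*P''$.
\end{enumerate}
In particular, $N=0$ if and only if $L\xi=0$, and $L$ annihilates $V\otimes\g$.
\end{proposition}

\begin{proof}
Put $h=P\xi$, $\tau=\tr h$, $R_{abcd}=\la\Psi_{ab},\Psi_{cd}\ra$ and $\rho=\dv R$, so that $\rho_{j;xy}=\nabla_iR_{jixy}$. Each $A_l$ is self-dual and orthogonal to $\Psi$. Conjugation by $\ast$ turns the operator $e_a\wedge\imath_b$ into $\imath_a\,e_b\wedge=\delta_{ab}-e_b\wedge\imath_a$. Hence $\la\Psi_x,\Psi_y\ra=\frac12|\Psi|^2\delta_{xy}$, and $\la e_y\wedge\Psi_x,A_l\ra$ is skew in $x,y$. By \eqref{eq:L} the latter equals $h_{l;xy}$. Therefore
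\[
(P\sigma)_{xy}=\la\Psi_x,\imath_y(\sigma\cdot\Psi)\ra=\tfrac12|\Psi|^2\sigma_{xy}-R_{dxyc}\sigma_{cd},
\]
that is, $P=\frac12|\Psi|^2-R'+2R''$. It follows that $\dv P=\Ss\rho$, and by \eqref{eq:div}
\begin{equation}\label{eq:Lrho}
L\xi=\dv P+(2-\Cc)h=\Ss\rho+(2-\Cc)h .
\end{equation}
Since $R_{jijy}=(k-1)\la\Psi_i,\Psi_y\ra$ is a constant multiple of the metric, $\tr\rho=0$. Now (3) follows from \eqref{eq:C} and \eqref{eq:Lrho}.

Next put
\[
q_{l;xy,ji}:=\ast(e_x\wedge e_y\wedge\Psi_{ji}\wedge A_l)=\la e_x\wedge e_y\wedge\Psi_{ji},A_l\ra=-\la\Psi_{ji},\imath_x\imath_yA_l\ra .
\]
Then $q_{l;xy,ji}+q_{l;ji,xy}=-\nabla_lR_{jixy}$. Conjugation by $\ast$ gives $q_{l;xy,ji}=\la\imath_x\imath_y(e_j\wedge e_i\wedge\Psi),A_l\ra$. Expanding the contractions, we obtain
\begin{equation}\label{eq:q}
2q_{l;xy,ji}=-\nabla_lR_{jixy}+\delta_{xj}h_{l;yi}-\delta_{yj}h_{l;xi}+\delta_{yi}h_{l;xj}-\delta_{xi}h_{l;yj}.
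\end{equation}

To prove (1), rewrite \eqref{eq:N} as
\[
N_{e_j}=2\Psi_{ji}\wedge A_i-\imath_i(\Psi_{ji}\wedge d\Psi)-\imath_j(\Psi_i\wedge A_i).
\]
For an $(n-1)$-form $Z$ we have $e_x\wedge e_y\wedge\imath_iZ=\delta_{iy}e_x\wedge Z-\delta_{ix}e_y\wedge Z$. Thus
\[
\ast(e_x\wedge e_y\wedge N_{e_j})=2q_{i;xy,ji}+\big(q_{l;yl,jx}-q_{l;xl,jy}\big)+\widehat\tau_{j;xy}.
\]
By \eqref{eq:q}, the first two terms are the $(j;xy)$-components of
\[
-\rho-\Ss h-\widehat\tau\qquad\mbox{and}\qquad\tfrac12\big(-\Ss\rho+2h+\Ss h-\widehat\tau\big).
\]
The total is $\frac12\big(-(2+\Ss)\rho+(2-\Cc)h\big)$. This equals $-\frac12\Ss L\xi$ by \eqref{eq:Lrho}, because $\Ss^2=\Ss+2$ and $\Ss=-1$ on the image of $2-\Cc$.

For (2) we compute
\begin{align*}
|\nabla\Psi|^2-|d\Psi|^2&=\la A_j,D_j\ra=\xi_{j;xy}\la\Psi_x,\imath_y(e_l\wedge\imath_jA_l)\ra=\xi_{j;xy}\big(h_{y;xj}+q_{l;yj,lx}\big)\\
&\stackrel{\eqref{eq:q}}=\tfrac12\,\xi_{j;xy}\big(\rho_{x;yj}-h_{y;jx}+h_{j;xy}-\delta_{jx}\tau_y\big)\\
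&=\tfrac12\la\xi,\Ss\rho-\Ss h+2h-\widehat\tau\ra=\tfrac12\la\xi,L\xi\ra .\qedhere
\end{align*}
\end{proof}

We record two consequences. As $L$ is symmetric, (3) gives
\begin{equation}\label{eq:conf}
L\widehat v=(4-n)P\widehat v .
\end{equation}
Here $P\widehat v\neq0$ if $v\neq0$ and $\Psi\neq0$, since $v\wedge V$ generates $\so(V)$. Next, let $\pi$ be the projection onto $\g^\perp$. If $\g^\perp$ is an irreducible $\g$-module, then $P=c\pi$ with $c>0$, and
\begin{equation}\label{eq:irr}
L=c\,(2-\Cc_\g-\pi\Cc)\qquad\mbox{on }V\otimes\g^\perp .
\end{equation}

\subsection{Self-dual $4$-forms in dimension $8$}

Let $W\cong\R^8$ be the half-spin representation for which $\Lambda^4_+V\cong S^2_0W$. Given $\Psi$, choose an orthonormal basis of $W$ in which it is diagonal, with eigenvalues $\mu_1,\dots,\mu_8$. Clifford multiplication by the basis vectors gives isometries $\gamma_a$ from $V$ to the other half-spin representation, with $\gamma_a^\top\gamma_b+\gamma_b^\top\gamma_a=2\delta_{ab}$. Put $\gamma_{ab}=\gamma_a^\top\gamma_b$. The elements $\sigma^{ab}=\frac12\gamma_{ab}$, $a<b$, form an orthonormal basis of $\so(V)$, and $\sigma^{ab}$ acts on $W$ as the standard generator of rotations of the $(a,b)$-plane. So, after rescaling $\Psi$,
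\[
P\sigma^{ab}=P_{ab}\,\sigma^{ab},\qquad P_{ab}=(\mu_a-\mu_b)^2 .
\]

\begin{proof}[Proof of Theorem \ref{thm:eight}]
In this proof all sums are written out. Put $\xi=\sum_{a<b}\gamma_{ab}\eta^{ab}\otimes\sigma^{ab}$ with $\eta^{ab}=\eta^{ba}\in V$. For distinct $a,b,c$ we have $\gamma_{ac}\gamma_{cb}=\gamma_{ab}=-\gamma_{cb}\gamma_{ac}$, while $\sigma^{ab}$ and $\sigma^{cd}$ commute if their index sets are equal or disjoint. Hence, if $Q\sigma^{ab}=Q_{ab}\sigma^{ab}$, then $\Cc_Q$ acts on these coordinates by
\[
(\Cc_Q\eta)^{ab}=\tfrac12\sum_{c\neq a,b}\big(Q_{bc}\eta^{ac}+Q_{ac}\eta^{bc}\big).
\]
Put $y^{ab}=(\mu_a-\mu_b)\eta^{ab}=-y^{ba}$ and $Y_a=\sum_by^{ab}$. Then $\nabla\Psi=0$ if and only if $y=0$. From \eqref{eq:L} and $P_{bc}-P_{ab}-P_{ac}=-2(\mu_a-\mu_b)(\mu_a-\mu_c)$ we get
\[
(L\eta)^{ab}=(\mu_a-\mu_b)\big(4y^{ab}-Y_a+Y_b\big).
\]
So $N=0$ if and only if $y^{ab}=\frac14(Y_a-Y_b)$ whenever $\mu_a\neq\mu_b$.

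Assume this. Let $J$ be the index set of one eigenvalue, let $a\in J$, and put $Y_J=\sum_{b\in J}Y_b$. Summing over $b\notin J$ and using $\sum_bY_b=0$ gives
\[
(4-|J|)\,Y_a+Y_J=0 .
\]
Summing over $a\in J$ yields $Y_J=0$, so $Y_a=0$ unless $|J|=4$. If no multiplicity is $4$, then $y=0$.

Conversely, let $|J|=4$. Choose $(Y_a)\neq0$ supported in $J$ with $Y_J=0$. Put $y^{ab}=\frac14(Y_a-Y_b)$ if $\mu_a\neq\mu_b$, and $y^{ab}=0$ otherwise. Then $\sum_by^{ab}=Y_a$ for all $a$, so $N=0$ and $y\neq0$.
\end{proof}

\begin{corollary}\label{cor:sp2}
Every $Sp(2)$-invariant $4$-form on $\H^2$ is FN-rigid.
\end{corollary}

\begin{proof}
Such a form is a combination of squares of K\"ahler forms, hence self-dual. The half-spin representations restrict to $Sp(2)=\Spin(5)$ as $\H^2$ and $\R^5\oplus\R^3$. As $S^2_0(\H^2)$ contains no invariants, $W=\R^5\oplus\R^3$. So some eigenvalue has multiplicity at least $5$, and none has multiplicity $4$.
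\end{proof}

\begin{example}
The form $e_{1234}+e_{5678}$ has $\g=\so(4)\oplus\so(4)$. Since $\dim\g=12$, its multiplicities are $(4,4)$, and it is not FN-rigid. Its stabilizer interchanges the two factors and acts irreducibly. Thus ``transitive'' cannot be replaced by ``irreducible'' in Theorem \ref{thm:four}.
\end{example}

\subsection{$\Spin(9)$-structures}

Here $\g=\mathfrak{spin}(9)$, and $\g^\perp$ is irreducible of dimension $84$. Indexing irreducible modules by their dimensions, we have \cite{Fr1}, \cite{Fr2}
\[
V\otimes\g^\perp=V_{16}\oplus V_{128}\oplus V_{432}\oplus V_{768},\qquad\Lambda^3=V_{128}\oplus V_{432}.
\]

\begin{proof}[Proof of Theorem \ref{thm:spin9}]
There is no invariant $4$-form, so $P''=0$. By Proposition \ref{prop:main}(3) the image of $L$ is orthogonal to $\Lambda^3$. Since $L$ is symmetric, it annihilates $\Lambda^3$, and hence also $\pi(\Lambda^3)$.

The projection $\pi$ is injective on $\Lambda^3$. Indeed, if $T\in\Lambda^3\cap(V\otimes\g)$, then the $V\otimes\g$-component of $\Cc T=2T$ reads $\Cc_\g T=2T$, and Lemma \ref{lem:cas}(2) gives $T=0$. So $\pi(\Lambda^3)=V_{128}\oplus V_{432}$.

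By \eqref{eq:conf}, $L$ is nonzero on $V_{16}$. On $V_{768}$ the trace vanishes and $\Cc_\g=-\frac34$. As $\Ss\leq2$, \eqref{eq:irr} gives $\la L\xi,\xi\ra\geq\frac34c|\xi|^2$ there. Therefore $\ker L=(V\otimes\g)\oplus\Lambda^3$.

Thus the bracket vanishes at $p$ if and only if $\nabla_X\Psi=(\imath_XT)\cdot\Psi$ at $p$ for a $3$-form $T$, which is then unique. This proves the equivalence of (1) and (2).

Finally, take a nonabelian compact Lie group of dimension $16$, such as $SU(3)\times SU(3)$, with a bi-invariant metric and a compatible left-invariant $\Spin(9)$-structure. In a left-invariant frame $\xi_X=\frac12{\rm ad}_X$, so $\xi$ is a nonzero $3$-form. Hence the bracket vanishes, and $\nabla\Psi$ vanishes nowhere.
\end{proof}

\section{Hermitian and quaternion-Hermitian structures}\label{sec:herm}

\subsection{The bracket for $U(m)$ and $SU(m)$}

\begin{proposition}\label{prop:U}
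If $k$ is even and $4\leq k\leq m$, then every nonzero $SU(m)$-invariant $k$-form on $\C^m$ is FN-rigid.
\end{proposition}

\begin{proof}
First let $m=k$, so that $\Psi=t\om^{m/2}+\Re\Upsilon$ is self-dual. For $m=4$ apply Corollary \ref{cor:sp2}. Let $m\geq6$. The scalars $U(1)$ act on $4$-tensors with weights of absolute value at most $4$. So $P$ is $U(m)$-invariant and is the sum of the operators belonging to $t\om^{m/2}$ and to $\Re\Upsilon$. It vanishes on $\mathfrak{su}(m)$ and has eigenvalues $a>0$ on $\uu(m)^\perp$ and $b\geq0$ on $\om$.

The first summand of $\Psi$ does not contribute to $b$. For $\Psi=\Re\Upsilon$ we have $|\om\cdot\Psi|=m|\Psi|$ and $|\om|^2=m$, and the trace of $P$ on $\Lambda^2$ is $\frac12k(n-k)|\Psi|^2$. Hence $b=\frac m2|\Psi|^2$ and $a=\frac12|\Psi|^2$ in this case. In general, therefore, $0\leq b\leq ma$.

Suppose $L\xi=0$. The $4$-form $P''$ is a multiple of $\om^2$, and by \eqref{eq:omega2}
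\[
6\la P'',\tfrac12\om^2\ra=a\,m(m-1)+b\,(m-1)>0 .
\]
So Proposition \ref{prop:main}(3) gives $d^*(\om^2)=0$, that is, $\om^{m-3}\wedge d\om=0$. By the Lefschetz isomorphism, $d\om=0$. Modulo $V\otimes\mathfrak{su}(m)$ we thus have $\xi=\xi^\perp+\eta\otimes\om$, where $\xi^\perp$ lies in the irreducible, trace-free Gray-Hervella module ${\mathcal W}_2$ \cite{GH}. Now $\tr P\xi=0$ gives $b\eta=0$, so $\eta\otimes\om\in V\otimes\g$ and $L\xi^\perp=0$.

The complexification of ${\mathcal W}_2$ is generated by $\zeta=z_1\otimes(z_1\wedge z_2)$ and $\bar\zeta$, where $Iz_r=iz_r$. We have $\Cc\zeta=-\zeta$ and $\Cc_{\R\om}\zeta=-\frac2m\zeta$. Also $\Cc_{\uu(m)^\perp}\zeta=0$, because $\Lambda^2V^{1,0}$ annihilates $V^{1,0}$. Thus $L\zeta=(4a-2b/m)\zeta$, and $4a-2b/m\geq2a>0$. So $\xi^\perp=0$.

If $m>k$, then $\Psi$ is a multiple of $\om^{k/2}$, and Lemma \ref{lem:res} applies to every complex subspace of dimension $k$. If $N=0$, the $V\otimes\uu(m)^\perp$-component of $\xi$ vanishes on all these subspaces. Any three vectors lie in one of them, so this component is zero.
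\end{proof}

\subsection{The bracket for $Sp(m)Sp(1)$}

\begin{proposition}\label{prop:Q}
The form $\Om^r$ on $\H^m$ is FN-rigid whenever $2\leq2r\leq m$.
\end{proposition}

\begin{proof}
First let $m=2r$. Then $\Om^r$ spans the invariants of its degree, so it is self-dual for a suitable orientation. The module $\g^\perp=\Lambda^2_0E\otimes S^2H$ is irreducible, and \cite{MS}
\begin{equation}\label{eq:six}
(V\otimes\g^\perp)^\C=(K\oplus\Lambda^3_0E\oplus E)\otimes(S^3H\oplus H),
\end{equation}
where $\Lambda^3_0E$ is absent for $m=2$. The six summands are inequivalent, so it suffices to show that $L$ kills none of them.

By \eqref{eq:omega2}, the operator of $\Om$ is $1-4\Pi_1+2m\Pi_2$, where $\Pi_1,\Pi_2$ project onto $\ssp(m)$ and $\ssp(1)$. It is the identity on $\g^\perp$. Hence $6\la P'',\Om\ra=c\dim\g^\perp$, and $P''$ is a nonzero multiple of $\Om$. So $L\xi=0$ implies $\dv\Om=0$. By \eqref{eq:div}, the $V\otimes\g^\perp$-component of this equation is
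\[
\big(-4\,\Cc_{\ssp(m)}+2m\,\Cc_{\ssp(1)}\big)\xi=0 .
\]
By Lemma \ref{lem:cas}(1), this leaves only $K\otimes S^3H$ and $\Lambda^3_0E\otimes H$. Neither occurs in $V$ or in $\Lambda^3V=\Lambda^3E\otimes S^3H\oplus(K\oplus E)\otimes H$, so $\Cc=-1$ on both. By \eqref{eq:irr} and Lemma \ref{lem:cas}(1), $L/c$ acts on them by $\frac72+\frac1m$ and $2-\frac2m$, respectively. Both are nonzero.

Now let $m>2r$ and $N=0$, and write $\xi_x\equiv\sum_cI_cs^c_x$ modulo $\ssp(m)$. By Lemma \ref{lem:res}, $s^c_x$ restricts to a scalar on every quaternionic subspace of dimension $2r\geq2$ containing $x$. So $s^c_x$ is scalar, and $\xi\in V\otimes\g$.
\end{proof}

\section{Hyper-Hermitian structures}\label{sec:hyper}

\subsection{The bracket of a polynomial in the K\"ahler forms}

Let $V=\H^m$ and $\Psi=f(\om)$, where $\om=(\om_1,\om_2,\om_3)$ and $f$ is a real homogeneous polynomial on $\R^3$ of degree $d\geq2$. Lemma \ref{lem:res} applies to all quaternionic subspaces, so we may always pass to these. We shall use the following fact.
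\begin{equation}\label{eq:free}
\mbox{If $F\neq0$ is homogeneous of degree $j\leq m$, then $F(\om)\neq0$ on $\H^m$.}
\end{equation}
Indeed, the component of $F(\om)$ of degree $2$ in each of the first $j$ coordinate lines is the full polarization of $F$.

Put $I_0=1$. For $g\in\R^3$ put $I_g=g_aI_a$ and $\om_g=g_a\om_a$. By \eqref{eq:N},
\begin{equation}\label{eq:Ng}
N_v(\om_g)=I_ge_i\wedge\imath_v\nabla_i\om_g-e_i\wedge\imath_{I_gv}\nabla_i\om_g .
\end{equation}
This is a quadratic polynomial in $g$, and up to a factor it is the Nijenhuis tensor of $I_g$. Denote partial derivatives of $f$ by $f_a$, $f_{ab}$, and put $G=(f_1,f_2,f_3)$. With all polynomials evaluated at $\om$, we have
\begin{gather*}
\Psi_i=f_aI_ae_i,\qquad\imath_v\Psi_i=f_{ab}I_av\wedge I_be_i-f_a\la I_av,e_i\ra,\\
A_i=f_a\nabla_i\om_a,\qquad D_i=f_a\,e_l\wedge\imath_i\nabla_l\om_a+f_{ab}\,d\om_a\wedge I_be_i .
\end{gather*}
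Substituting into \eqref{eq:N} gives
\begin{equation}\label{eq:Nf}
N_v(\Psi)=N_v(\om_G)+f_af_{ab}\,d\om_b\wedge v+\sum_{a=1}^3\psi_a\wedge I_av .
\end{equation}
Here $N_v(\om_G)$ means \eqref{eq:Ng} with $G(\om)$ substituted for $g$. Each $\psi_a$ is a combination, with coefficients polynomial in $\om$, of the $3$-forms $d\om_b$, $I_be_i\wedge\nabla_i\om_c$ and $I_be_i\wedge e_l\wedge\imath_i\nabla_l\om_c$.

We may always assume $\xi_x=\sum_cI_cs^c_x$ with $s^c_x$ Hermitian. As an $Sp(m)$-module, $(V\otimes\ssp(m)^\perp)^\C$ is a sum of copies of $K$, $\Lambda^3_0E$ and $E$. Its $E$-isotypic part consists of the tensors with
\begin{equation}\label{eq:Etype}
s^c_x=\sum_{r=0}^3\big(I_rw_c\otimes I_rx+I_rx\otimes I_rw_c\big)+\la\vartheta_c,x\ra\,{\rm Id},\qquad w_c,\vartheta_c\in V .
\end{equation}

\begin{lemma}\label{lem:normal}
Let $\xi$ be given by \eqref{eq:Etype}. Put $w(t)=t_cw_c$ for $t\in\R^3$, and $u(t)=t\times G(t)$. Then for every unit vector $v$, the restriction of $N_v(\Psi)$ to $(\H v)^\perp$ is the polynomial
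\[
8\,\big\la w(G\times u)-I_Gw(u),\,v\big\ra
\]
evaluated at $t=\om$.
\end{lemma}

\begin{proof}
Only the first term of \eqref{eq:Nf} survives the restriction. Let $(\varepsilon_c)$ be the standard basis of $\R^3$. Then $\nabla_i\om_g=[\xi_i,I_g]=2\sum_cI_{\varepsilon_c\times g}s^c_i$.

Write the projection of $w_c$ to $\H v$ as $h_cv$, with a quaternion $h_c=h_c^0+I_{h_c'}$ and $h_c'\in\R^3$. For $x\perp\H v$ and a quaternion $q$, the projection of $s^c_x(qv)$ to $(\H v)^\perp$ is $q\bar h_cx$. So on $(\H v)^\perp$, with $(e_i)$ a basis of that space, \eqref{eq:Ng} becomes
\begin{align*}
N_v(\om_g)&=-2\sum_ce_i\wedge I_{\varepsilon_c\times g}(\bar h_cI_g+I_g\bar h_c)e_i\\
&=-8\sum_c\Big(h^0_c\,\om_{(\varepsilon_c\times g)\times g}+\la h_c',g\ra\,\om_{\varepsilon_c\times g}\Big).
\end{align*}
We used $\bar hI_g+I_g\bar h=2h^0I_g+2\la h',g\ra$ and $e_i\wedge I_ae_i=2\om_a$. Now substitute $h^0_c=\la w_c,v\ra$, $\la h_c',g\ra=-\la I_gw_c,v\ra$ and $g=G$.
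\end{proof}

\subsection{Forms of degree four}

\begin{proposition}\label{prop:sp4}
For $m\geq2$, every $Sp(m)$-invariant $4$-form on $\H^m$ is FN-rigid.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:sp2} we may assume $m\geq3$. After a rotation of $\R^3$, $\Psi=\frac12\sum\lambda_a\om_a^2$. By Proposition \ref{prop:U} we may assume that at most one $\lambda_a$ vanishes. Below, $(c,a,b)$ is a cyclic permutation of $(1,2,3)$.

We first find the stabilizer of $\Psi$ on $\H^2$. It is invariant under $Sp(2)$ and under conjugation by the $I_a$. So it is the sum of $\ssp(2)$ and some of the six inequivalent modules $\R I_c$ and $\{I_cs\mid\tr s=0\}$. Write $\om_a=\om_a'+\om_a''$ on $\H\oplus\H$, and let $s={\rm diag}(1,-1)$. Then
\[
I_c\cdot\Psi=2(\lambda_a-\lambda_b)\,\om_a\wedge\om_b,\qquad(I_cs)\cdot\Psi=2(\lambda_a+\lambda_b)(\om_a''\wedge\om_b'-\om_a'\wedge\om_b'').
\]
Suppose $N=0$. By Lemma \ref{lem:res} and Corollary \ref{cor:sp2}, on every quaternionic plane containing $x$,
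\begin{equation}\label{eq:plane}
\mbox{$s^c_x$ is scalar if $\lambda_a+\lambda_b\neq0$, and trace-free if $\lambda_a\neq\lambda_b$.}
\end{equation}

If $\lambda_a+\lambda_b\neq0$, then $s^c_x$ is scalar on $V$, and it vanishes unless $\lambda_a=\lambda_b$. In either case $I_cs^c_x\in\g$, so we may replace $s^c$ by $0$.

If $\lambda_a+\lambda_b=0$, then $\lambda_a\neq\lambda_b$. For $x\neq0$ put $\phi(x)=s^c_x(x,x)/|x|^2$. For a unit vector $y$, \eqref{eq:plane} shows that $s^c_x(y,y)$ is $\phi(x)$ if $y\in\H x$, and $-\phi(x)$ if $y\perp\H x$. Hence $\tr s^c_x=4(2-m)\phi(x)$. As $m\geq3$, $\phi$ is linear, say $\phi=\la w_c,\cdot\ra$. The linear form $x\mapsto s^c_x(y,y)$ is now known on $\H y$ and on $(\H y)^\perp$. This gives \eqref{eq:Etype} with $\vartheta_c=-w_c$.

So $\xi$ has the form \eqref{eq:Etype}, with $w_c=0$ unless $\lambda_a+\lambda_b=0$, and it remains to show that $w=0$. Apply Lemma \ref{lem:normal} and restrict further to a plane $\H^2\perp\H v$. There $\om_c\wedge(\om_a+i\om_b)^2=0$ for reasons of type. Thus $\om_1\om_2\om_3=0$ and $\om_c\om_a^2=\om_c\om_b^2=:\nu_c$. The $\nu_c$ are nonzero, and they are independent because the $I_a$ act on them by different characters. We have $G_a=\lambda_at_a$ and $u_c=(\lambda_b-\lambda_a)t_at_b$. Since $v$ is arbitrary, the coefficient of $\nu_c$ yields
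\begin{equation}\label{eq:w}
\big(\lambda_a^2+\lambda_b^2-\lambda_c(\lambda_a+\lambda_b)\big)w_c=\lambda_b(\lambda_c-\lambda_b)I_bw_a+\lambda_a(\lambda_a-\lambda_c)I_aw_b .
\end{equation}
If $\lambda_a+\lambda_b=0$ for exactly one $c$, this reads $2\lambda_a^2w_c=0$, so $w=0$. If it holds for two indices, we may assume $\lambda=(1,1,-1)$ and $w_3=0$. Then \eqref{eq:w} for $c=1$ and $c=3$ gives $w_1=-I_3w_2$ and $I_2w_1=I_1w_2$. Hence $2I_1w_2=0$, and again $w=0$. It cannot hold for all three indices, as $\lambda\neq0$.
\end{proof}

\subsection{Forms of higher degree}

We need an estimate in the middle dimension. On $\H^d$ the form $f(\om)$ is a combination of powers $\om_g^d$, so it is self-dual.

\begin{lemma}\label{lem:sp1}
Let $\Psi=f(\om)$ on $V=\H^d$, and let $\xi\in V\otimes\ssp(1)$. Then $\la L\xi,\xi\ra\geq0$, with equality only if $\nabla\Psi=0$.
\end{lemma}

\begin{proof}
The operator $P$ preserves $\ssp(1)$. After a rotation of $\R^3$ we have $P\om_c=\beta_c\om_c$ with $\beta_c\geq0$. Write $\xi=\sum_cI_cx_c\otimes\om_c$ with $x_c\in V$. Only $\sigma^\alpha=\om_a/\sqrt{2d}$ contribute to the $V\otimes\ssp(1)$-components of $\Cc\xi$ and $\Cc_P\xi$. For distinct $a,b,c$, the operator $\om_a\otimes\om_a$ maps $I_cx\otimes\om_c$ to $2I_bx\otimes\om_b$. So \eqref{eq:L} gives
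\[
\la L\xi,\xi\ra=4(dB-T),\qquad|\nabla\Psi|^2=4dB,
\]
where
\[
B=\sum_c\beta_c|x_c|^2,\qquad T=\sum_{\rm cyclic}(\beta_2+\beta_3-\beta_1)\la x_2,x_3\ra .
\]
By Proposition \ref{prop:main}(2), $2(dB+T)=|d\Psi|^2\geq0$.

Regard $B$ and $T$ as quadratic forms on $\R^3$. As $T$ has zero diagonal and $dB+T\geq0$, it descends to $\R^3/\ker B$. If this space is nonzero, the eigenvalues of $T$ relative to $B$ have sum $0$ and are at least $-d$. Moreover $(1,1,1)$ is an eigenvector with eigenvalue $1$. There are at most two further eigenvalues, with sum $-1$, so each of them is at most $d-1$. Thus $dB-T\geq B$.
\end{proof}

\begin{proposition}\label{prop:stable}
If $m\geq2d+1$, then $\Psi=f(\om)$ is FN-rigid.
\end{proposition}

\begin{proof}
Let $U\subset\R^3$ be the span of the values of $G$. By Propositions \ref{prop:U} and \ref{prop:Q} we may assume that $f$ is neither a multiple of a power of a linear form nor a multiple of $|t|^d$. Then $\dim U\geq2$, and $u=t\times G$ is not identically zero.

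The gradients of $\frac12|G|^2$, with components $f_af_{ab}$, span a space containing $U$. Indeed, suppose $|G|^2$ is constant in a direction $\varepsilon$. Then the polynomial $G$ is bounded, hence constant, on the lines in that direction. So $\partial_\varepsilon f$ is constant. Being homogeneous of positive degree, it is zero, and $\varepsilon\perp U$.

The $\xi\in V\otimes\ssp(m)^\perp$ with $N=0$ form an $Sp(m)$-module. We show first that its complexification contains neither $K$ nor $\Lambda^3_0E$. A highest weight vector $\xi$ of such a summand has weight $(2,1,0,\dots)$ or $(1,1,1,0,\dots)$, so it lies in $(V'\otimes\Lambda^2V')^\C$ with $V'=\H^3$. All $\nabla\om_a$ are then supported on $V'$.

Take a unit vector $v\perp V'$, and put $V''=(V'\oplus\H v)^\perp\cong\H^{m-4}$. The component of \eqref{eq:Nf} in $\Lambda^3V'\otimes\Lambda V''\otimes v$ is $(f_af_{ab})(\om|_{V''})\,d\om_b\wedge v$. As $2d-3\leq m-4$, \eqref{eq:free} gives $d\om_g=0$ for all $g\in U$.

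Next take $v\in V'$. The component of \eqref{eq:Nf} of degree $2$ in $V'$ is $N_v(\om_G)$, with $G$ evaluated on $V'^\perp\cong\H^{m-3}$. As $2d-2\leq m-3$, we get $N(\om_g)=0$ for every value $g$ of $G$. The tensor $\nabla\om_g$ is a linear function of $d\om_g$ and the Nijenhuis tensor \cite{GH}, so $\nabla\om_g=0$ for these $g$. Since $\dim U\geq2$, every $\xi_i$ commutes with all $I_a$, and $\xi=0$.

It remains to consider a real $\xi$ of the form \eqref{eq:Etype} with $N=0$. As $2d-1\leq m-1$, Lemma \ref{lem:normal} and \eqref{eq:free} give $w(G\times u)=I_Gw(u)$ on $\R^3$. At a point where $u\neq0$, the vectors $u$ and $G\times u$ span $G^\perp$. So there is $z\in V$ with $w(t)=I_tz$ for all $t\in G^\perp$. Such points are dense, so this holds for two different planes $G^\perp$. These planes meet in a line and span $\R^3$. Hence $w_c=I_cz$ for all $c$, with a single $z$. Substituting into \eqref{eq:Etype} gives
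\[
\xi_x=-4\,x\wedge z+\la\vartheta_c,x\ra\,\om_c+\sum_{r=0}^3I_rx\wedge I_rz ,
\]
and the last sum lies in $\ssp(m)$.

Now restrict to any subspace $\H^d$, and let $\xi^1$ and $\xi^2$ be the projections of $-4\widehat z$ and $\vartheta_c\otimes\om_c$. By Lemma \ref{lem:res}, $L(\xi^1+\xi^2)=0$. Pairing with $\xi^1-\xi^2$ gives $\la L\xi^1,\xi^1\ra=\la L\xi^2,\xi^2\ra$. By \eqref{eq:conf}, the left side is negative unless $\xi^1=0$. By Lemma \ref{lem:sp1}, the right side is nonnegative. So $\xi^1=0$ and $\xi^2_x\cdot\Psi|_{\H^d}=0$. As the subspace was arbitrary, $z=0$. Finally, $\la\vartheta_c,x\ra\,\om_c\cdot\Psi$ is a polynomial of degree $d$ in $\om$ which vanishes on a subspace $\H^d$ containing $x$. By \eqref{eq:free} it is zero, so $\nabla\Psi=0$.
\end{proof}

\section{Special holonomy in terms of the bracket}\label{sec:hol}

\begin{proof}[Proof of Theorems \ref{thm:four} and \ref{thm:higher}]
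If the stabilizer is transitive, so is its identity component, and we can go through the list in Section \ref{subs:groups}.

Let $k=4$. For $n=4$ the form is a constant multiple of the volume form, hence parallel. For $n=6$ apply Lemma \ref{lem:count}, and for $n=7$ apply \cite[Theorem 1.1]{KLS1}, which says that $\ast\varphi$ is FN-rigid. For $n\geq8$ the form is invariant under $SU(m)$ with $m\geq4$ or under $Sp(m)$ with $m\geq2$. Propositions \ref{prop:U} and \ref{prop:sp4} then apply.

Theorem \ref{thm:higher}(1) follows from Lemma \ref{lem:count} and Propositions \ref{prop:U} and \ref{prop:Q}. In (2) we have $n>16$, so only $SU(m)$ and $Sp(m)$ need to be considered. These are covered by Propositions \ref{prop:U} and \ref{prop:stable}.
\end{proof}

\begin{corollary}\label{cor:hol}
For each row of the following table, a $G$-structure is torsion-free at $p$ if and only if $[\delta\Psi,\delta\Psi]^{FN}_p=0$.
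\[
\begin{array}{|l|l|l|}\hline
G&\Psi&\mbox{Range}\\ \hline\hline
U(m)&\om^2&m\geq4\\ \hline
SU(m)&\Re\Upsilon&m\geq4\mbox{ even}\\ \hline
Sp(m)&\om_1^2+2\om_2^2+3\om_3^2&m\geq2\\ \hline
Sp(m)Sp(1)&\Om&m\geq2\\ \hline
\end{array}
\]
For every $m\geq4$, even or odd, an $SU(m)$-structure is torsion-free at $p$ if and only if both $[\delta(\om^2),\delta(\om^2)]^{FN}_p$ and $[\delta\om,\delta\Re\Upsilon]^{FN}_p$ vanish.
\end{corollary}

\begin{proof}
In each row $\Psi$ is FN-rigid, and its stabilizer has the same Lie algebra as $G$. For the third row, the latter follows from the computation on quaternionic planes in the proof of Proposition \ref{prop:sp4}.

For the last statement, the first bracket vanishes at $p$ if and only if $(\nabla\om)_p=0$. In that case $\nabla\Upsilon=i\eta\otimes\Upsilon$ at $p$ for a real $1$-form $\eta$. By \cite[Proposition 2.2]{KLS1}, the $e_j$-component of the second bracket is then the real part of
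\[
Ie_i\wedge\imath_j\nabla_i\Upsilon-e_l\wedge\imath_{Ie_j}\nabla_l\Upsilon=i(I\eta-i\eta)\wedge\imath_j\Upsilon=2\eta^{1,0}(e_j)\,\Upsilon .
\]
This real part vanishes for all $j$ if and only if $\eta=0$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{lem:cas}
\begin{enumerate}
\item On the summands of \eqref{eq:six}, $\Cc_{\ssp(m)}$ equals $-\frac12$, $1$, $m$ when the first factor is $K$, $\Lambda^3_0E$, $E$, respectively. The operator $\Cc_{\ssp(1)}$ equals $-\frac1m$, $\frac2m$ when the second factor is $S^3H$, $H$, respectively.
\item For $\g=\mathfrak{spin}(9)$, the operator $\Cc_\g$ equals $-\frac34$ on $V_{768}\subset V\otimes\g^\perp$. It equals $\frac54$ and $-\frac12$ on the copies of $V_{128}$ and $V_{432}$ in $V\otimes\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak h\subset\Lambda^2$ be a simple subalgebra. On its module of highest weight $\lambda$, the Casimir operator acts by $c_\lambda=(\lambda,\lambda+2\varrho)$, where $\varrho$ is half the sum of the positive roots and the metric is dual to that of $\Lambda^2$. On a summand of highest weight $\nu$ in the tensor product of the modules of highest weights $\lambda$ and $\mu$, we then have $\Cc_{\mathfrak h}=\frac12(c_\lambda+c_\mu-c_\nu)$.

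For $\ssp(m)\subset\so(4m)$, the standard weights have squared length $\frac12$. The values of $2c_\lambda$ on $E$, $\Lambda^2_0E$, $\Lambda^3_0E$, $K$ are $2m+1$, $4m$, $6m-3$, $6m+3$. For $\ssp(1)$ we have $|\om_a|^2=2m$, and $2mc_\lambda$ equals $3$, $8$, $15$ on $H$, $S^2H$, $S^3H$. This gives (1).

For $\mathfrak{spin}(9)\subset\so(16)$, the standard weights again have squared length $\frac12$. The modules $V$, $\g$, $\g^\perp$ have highest weights $\frac12(1,1,1,1)$, $(1,1,0,0)$, $(1,1,1,0)$, with $2c_\lambda=9$, $14$, $18$. The modules $V_{128}$, $V_{432}$, $V_{768}$ have highest weights $\frac12(3,1,1,1)$, $\frac12(3,3,1,1)$, $\frac12(3,3,3,1)$, with $2c_\lambda=18$, $25$, $30$. This gives (2).
\end{proof}

\end{document}
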